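\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Minimal covers of two cyclic groups:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
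\maketitle

\begin{abstract}
Let $q<r$ be primes. Cameron, Craven, Dorbidi, Harper and Sambale showed that the finite groups which are minimal subject to containing both $\Z_q$ and $\Z_r$ are finite in number exactly when $q=2$ and $r$ is a Fermat prime. We give a simpler proof, which uses no classification of maximal subgroups. A single construction from linear algebra deals with every pair that has infinitely many minimal covers, independently of the Classification of Finite Simple Groups. For Fermat primes we need only the list of simple groups, textbook facts about groups of Lie type, and one fact from the sporadic character tables. The same arguments also recover the determination of the Cauchy numbers.
\end{abstract}

\section{Introduction}

By Cauchy's theorem, a finite group that is minimal subject to having order divisible by a prime $r$ is cyclic of order $r$. Cameron, Craven, Dorbidi, Harper and Sambale~\cite{ccdhs} asked what happens with two primes in place of one. In their terminology, a finite group $G$ is
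\begin{itemize}
\setlength\itemsep{0pt}
\item a \emph{minimal $\{\Z_q,\Z_r\}$-cover} if it contains copies of $\Z_q$ and $\Z_r$, and none of its proper subgroups contains copies of both;
\item an \emph{$n$-witness} if its order is a multiple of $n$, and none of its proper subgroups has this property.
\end{itemize}
For distinct primes $q$ and $r$, the minimal $\{\Z_q,\Z_r\}$-covers are therefore the $qr$-witnesses. The main theorem of~\cite{ccdhs} is the following, and we prove it in Section~\ref{s:twocyclic}.

\begin{thm}\label{t:twocyclic}
Let $q<r$ be primes. If $q=2$ and $r=2^a+1$ is a Fermat prime, then the minimal $\{\Z_q,\Z_r\}$-covers are precisely $\Z_{2r}$, $D_{2r}$ and $\Z_2^{2a}{:}\Z_r$. For every other pair there are infinitely many minimal $\{\Z_q,\Z_r\}$-covers.
\end{thm}

An integer $n$ with only finitely many witnesses is called a \emph{Cauchy number}. With a little more work, in Section~\ref{s:cauchy}, we also obtain the second theorem of~\cite{ccdhs}.

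\begin{thm}\label{t:cauchy}
The Cauchy numbers greater than $1$ are the prime powers, the number $6$, and the numbers $2r^b$ with $r>3$ a Fermat prime and $b\ge1$.
\end{thm}

The original proof of Theorem~\ref{t:twocyclic}, which is the only one we know of, has four cases. Pairs of odd primes other than $\{3,5\}$ are settled using the subgroups of $\PSL_2(p)$. The pair $\{3,5\}$ is settled by determining its simple minimal covers and applying Gasch\"utz's theorem on Frattini extensions. For $q=2$, the non-Fermat case rests on the classification of linear groups in~\cite{gpps}, and the Fermat case on the classification of odd-order maximal subgroups in~\cite{ls}, together with the theory of Sylow tori. Both of these classifications are substantial theorems built on the Classification of Finite Simple Groups.

The proof here has two cases and uses none of these results. The exceptional pairs are exactly those for which $r-1$ is a power of $q$.
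\begin{itemize}
\item If $r-1$ has a prime divisor $d\neq q$, then an eigenspace argument shows that a suitable $\SL_d(p)$ has no soluble $qr$-witness. We do not need to identify its witnesses: from any one of them we get infinitely many by taking roots of the entries of monomial matrices.
\item If $r-1$ is a power of $2$, then an element of odd order that normalises a subgroup of order $r$ must centralise it. In a group of Lie type, this reduces the problem to the fact that each element of a Weyl group is conjugate to its inverse.
\end{itemize}

\begin{rem}\label{r:gnt}
The work closest to our second case is that of Guralnick, Navarro and Tiep~\cite{gnt} on Sylow normalisers of odd order. Proposition~\ref{p:simple} below can be deduced from their Theorem~2.1, but we prove it directly. From them we take the use of Burnside's fusion lemma, the argument for alternating groups, the use of the Borel subgroup in defining characteristic, and the reduction to types $A_m$, $D_m$ and $E_6$, which goes back to \cite[Proposition~3.1]{tz}. Working with all odd primes and with almost simple groups, they analyse these three families separately. For Fermat primes, one paragraph handles all three.
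\end{rem}

\begin{rem}\label{r:credit}
The groups in our first case are, modulo their centres, those considered in~\cite{ccdhs}. Excluding soluble subgroups by means of a minimal normal subgroup and an irreducible element is a method of Dolfi, Guralnick, Herzog and Praeger \cite[Sections~3 and~4]{dghp}. Proposition~\ref{p:roots} is an elementary substitute for \cite[Proposition~2.4]{ccdhs}; related extensions, which increase the orders of elements, appear in \cite[Theorem~4.1]{gt}. Our treatment of soluble witnesses follows~\cite{ccdhs}. No result of that paper is assumed.
\end{rem}

\paragraph{Notation.}
Groups are finite, apart from algebraic groups and the full group of monomial matrices, and are counted up to isomorphism. The groups $\Z_n$ and $D_{2n}$ are cyclic of order $n$ and dihedral of order $2n$. The $r$-part of an integer $n$ is $n_r$, and an element is \emph{real} if it is conjugate to its inverse.

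\section{General results}\label{s:general}

Every group of order divisible by $n$ contains an $n$-witness. By Hall's theorem, every prime dividing the order of a soluble $n$-witness divides $n$. This has a consequence that we use repeatedly:
\begin{quote}
$(*)$\quad A minimal normal subgroup of a soluble $n$-witness is an elementary abelian $\ell$-group for some prime $\ell$ dividing $n$.
\end{quote}
On the other hand, a single witness involving a further prime gives infinitely many.

\begin{prop}\label{p:roots}
Suppose that the order of some $n$-witness $G$ is divisible by a prime $\ell$ not dividing $n$. Then there are infinitely many $n$-witnesses.
\end{prop}

\begin{proof}
Let $g\in G$ have order $\ell$, and induce a faithful linear character of $\langle g\rangle$ to $G$. This represents $G$ faithfully by complex monomial matrices, in such a way that the $(1,1)$ entry of $g$ is a primitive $\ell$th root of unity.

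Fix $k\ge1$. Raising each entry to the power $\ell^k$ is a surjective endomorphism $\phi$ of the group of all monomial matrices of this size, and its kernel is a finite $\ell$-group. So $\phi^{-1}(G)$ is a finite group of order divisible by $n$, and it contains an $n$-witness $L$. As $\ell\nmid n$, the order of $\phi(L)$ is still divisible by $n$, whence $\phi(L)=G$. Thus $L$ contains a preimage of $g$. The $(1,1)$ entry of this monomial matrix is an eigenvalue of order $\ell^{k+1}$, so $|L|\ge\ell^{k+1}$. Since $k$ was arbitrary, the result follows.
\end{proof}

Groups of order $p^aq^b$ are soluble by Burnside's theorem, so we deduce the following.

\begin{corollary}\label{c:insoluble}
If $n$ has exactly two prime divisors and some $n$-witness is insoluble, then there are infinitely many $n$-witnesses.
\end{corollary}

To find insoluble witnesses we use a standard piece of linear algebra.

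\begin{lemma}\label{l:field}
Let $s$ be a prime power whose multiplicative order modulo the prime $r$ is $d\ge2$, and let $G=\SL_d(s)$.
\begin{enumerate}
\setlength\itemsep{0pt}
\item Every element of order $r$ in $G$ is irreducible on $\FF_s^d$.
\item If $A$ is a non-trivial abelian $r$-subgroup of $G$, then $|N_G(A)|$ divides $d(s^d-1)/(s-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $x$ of order $r$ has a primitive $r$th root of unity as an eigenvalue, and this root has degree $d$ over $\FF_s$. This proves~(a). It also shows that $E=\FF_s[x]$ is a field of order $s^d$, and that the centraliser of $x$ in $\GL_d(s)$ is $E^\times$.

For (b), choose $x$ in $A$. Then $A\le E^\times$ and $A$ spans $E$, so $N_G(A)$ acts on $E$ by field automorphisms fixing $\FF_s$. The image of this action has order dividing $d$. Its kernel lies in $E^\times\cap G$, which is the group of elements of norm $1$ and has order $(s^d-1)/(s-1)$.
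\end{proof}

\section{Two cyclic groups of prime order}\label{s:twocyclic}

This section contains the proof of Theorem~\ref{t:twocyclic}. We start with all the pairs that have infinitely many minimal covers.

\begin{prop}\label{p:infinite}
Let $q<r$ be primes. Unless $q=2$ and $r$ is a Fermat prime, there are infinitely many $qr$-witnesses.
\end{prop}

\begin{proof}
Since $r-1$ is even, the hypothesis says that $r-1$ is not a power of $q$. Let $d\ne q$ be a prime divisor of $r-1$. By Dirichlet's theorem there is a prime $p\equiv1\pmod q$ of order $d$ modulo $r$. Then $qr$ divides $p^d-1$, so $\SL_d(p)$ contains a $qr$-witness $L$. By Corollary~\ref{c:insoluble}, it is enough to show that $L$ is insoluble. Suppose otherwise, and let $A$ be a minimal normal subgroup of $L$, as in $(*)$.

If $A$ is an $r$-group, then $q$ divides $d(1+p+\dots+p^{d-1})$ by Lemma~\ref{l:field}(b). This is false, since that number is congruent to $d^2$ modulo $q$.

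So $A$ is an elementary abelian $q$-group, and it is diagonalisable over $\FF_p$ because $q\mid p-1$. An element of order $r$ in $L$ permutes the common eigenspaces of $A$. There are at most $d<r$ of these, so it fixes each of them. By Lemma~\ref{l:field}(a) there is only one, and $A$ consists of scalars. But scalar matrices in $\SL_d(p)$ have order dividing $d$, a contradiction.
\end{proof}

\begin{remark}\label{r:seven}
We do not claim that $L$ is the whole group, and it need not be, even modulo scalars. If $(q,r)=(2,7)$, then $d=3$ and $-7$ is a square modulo $p$, so Klein's three-dimensional representation embeds $\PSL_2(7)$ in $\PSL_3(p)$. Thus the assertion that $\PSL_d(p)$ is a minimal cover, made in the proof of \cite[Proposition~3.7]{ccdhs}, fails for $r=7$. The argument above shows that Theorem~\ref{t:twocyclic} is unaffected.
\end{remark}

For the rest of this section, $r=2^a+1$ is a Fermat prime. We first list the soluble witnesses.

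\begin{prop}\label{p:three}
There are exactly three soluble $2r$-witnesses: $\Z_{2r}$, $D_{2r}$ and $\Z_2^{2a}{:}\Z_r$.
\end{prop}

\begin{proof}
Let $G$ be a soluble $2r$-witness with minimal normal $\ell$-subgroup $A$, as in $(*)$, and let $x\in G$ have order $2r/\ell$. Then $G=A\langle x\rangle$ by minimality, so $x$ is irreducible on $A$. If $\ell=r$, then $x$ acts as $\pm1$ and $|A|=r$, giving $\Z_{2r}$ or $D_{2r}$.

If $\ell=2$, we may identify $A$ with a field $\FF_2(\zeta)$, where $\zeta^r=1$ and $x$ acts as multiplication by $\zeta$. For $\zeta=1$ we get $\Z_{2r}$. Otherwise $|A|=2^{2a}$, because $2$ has order $2a$ modulo $2^a+1$. Then $G$ is the group of maps $v\mapsto\omega v+c$ on this field with $\omega^r=1$, whatever the choice of $\zeta$.

The groups of order $2r$ are certainly witnesses. In the third group, a subgroup of order divisible by $2r$ meets $A$ non-trivially and contains an element of order $r$. This element is irreducible on $A$, so the subgroup is the whole group.
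\end{proof}

It remains to show that every $2r$-witness is soluble. Call a group \emph{$r$-odd} if the normaliser of a Sylow $r$-subgroup has odd order. We shall see that an insoluble witness would have an $r$-odd nonabelian composition factor, and that there is almost no such simple group. The next lemma contains the main use of the Fermat hypothesis.

\begin{lemma}\label{l:odd}\quad
\begin{enumerate}
\setlength\itemsep{0pt}
\item Quotients of an $r$-odd group are $r$-odd, and so are subgroups of index prime to $r$.
\item Let $H$ be a group of order divisible by $r$, with a central subgroup $Z$ such that $H/Z$ is $r$-odd. Then $H$ has an element $x$ of order $r$ which is conjugate to $x^k$ only when $k\equiv1\pmod r$. In particular, $x$ is not real.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R$ be a Sylow $r$-subgroup of an $r$-odd group $G$. For $K\trianglelefteq G$, the Frattini argument gives $N_{G/K}(RK/K)=N_G(R)K/K$. A subgroup of index prime to $r$ contains a conjugate of $R$, whose normaliser has odd order.

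(b) Let $R$ be a Sylow $r$-subgroup of $H$, and let $x\in Z(R)$ have order $r$. Suppose that $x$ is conjugate to $x^k$. By Burnside's fusion lemma, elements of $Z(R)$ that are conjugate in $H$ are conjugate in $N_H(R)$, so $x^g=x^k$ for some $g\in N_H(R)$. As $H/Z$ is $r$-odd, $g^e\in Z$ for some odd $e$, and hence $k^e\equiv1\pmod r$. But the order of $k$ modulo $r$ divides $r-1=2^a$, so $k\equiv1\pmod r$.
\end{proof}

We now recall what we need about groups of Lie type; see \cite[Chapters~21--25]{mt}. A simple group of Lie type in characteristic $p$ has the form $H/Z$, where $H=\bG^F$ is the group of fixed points of a Steinberg endomorphism $F$ of a simply connected simple algebraic group $\bG$. Here $Z=Z(H)$, which lies in every maximal torus of $\bG$. (The Tits group is counted as sporadic, and $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as $A_6$, $\PSU_3(3)$ and $\PSL_2(8)$.) Let $m$ be the rank of $\bG$, and let $W$ be its Weyl group. Except for the Suzuki and Ree groups, let $\FF_s$ be the field of definition.

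\begin{itemize}
\item[(L1)] An element of $H$ of order prime to $p$ is $\bG$-conjugate into any given maximal torus. Two such elements that are conjugate in $\bG$ are conjugate in $H$, because their centralisers in $\bG$ are connected \cite[Theorems~14.16 and~21.11]{mt}.

\item[(L2)] Either $-1\in W$, or $\bG$ has type $A_m$ ($m\ge2$), $D_m$ ($m$ odd) or $E_6$. For these three types, put $u=s$ if $H$ is untwisted and $u=-s$ if $H$ is twisted. Then $F$ acts on some maximal torus $\bT$ as $t\mapsto t^u$. (Take a maximally split torus, and in the twisted case twist it by the longest element $w_0$ of $W$; the diagram symmetry is $-w_0$.) Moreover
\[
N_{\bG}(\bT)^F/\bT^F\cong W,\qquad |\bT^F|=|u-1|^m,\qquad |H|_{p'}=\prod_{i=1}^m|u^{d_i}-1|,
\]
where the degrees $d_i$ of $W$ have product $|W|$ \cite[Proposition~25.3 and Table~24.1]{mt}. Every element of $W$ is real~\cite{carter}.

\item[(L3)] If $\bT_0$ is a maximally split torus, then $\bT_0^F$ normalises a Sylow $p$-subgroup of $H$. For $H={}^2G_2(3^f)$ we have $Z=1$ and $|\bT_0^F|=3^f-1$. Outside the Suzuki and Ree groups, the highest root $\alpha$ is fixed by the diagram symmetry, and the root subgroups for $\pm\alpha$ give a subgroup $\SL_2(s)$ of $H$ whose diagonal matrices lie in $\bT_0^F$.
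\end{itemize}

\begin{prop}\label{p:simple}
Let $S$ be an $r$-odd nonabelian simple group of order divisible by $r$. Then $r=3$, and $S$ contains $A_4$ or $\SL_2(3)$.
\end{prop}

\begin{proof}
We apply the Classification of Finite Simple Groups. Let $x$ be the element given by Lemma~\ref{l:odd}(b), taken in $H$ if $S=H/Z$ is of Lie type, and in $S$ otherwise.

Suppose that $S=A_n$. Some $g\in S_n$ conjugates $x$ to $x^2$, so $g^2\in A_n$ conjugates $x$ to $x^4$, and hence $r=3$. As $n\ge5$, the element $x$ has two fixed points or two $3$-cycles, so it commutes with an odd permutation. Therefore $x$ is real in $A_n$, a contradiction.

If $S$ is sporadic, then $r\in\{3,5,17\}$. The character tables in~\cite{atlas} show that all elements of these orders are real, again a contradiction.

Next let $S$ be of Lie type in characteristic $p\ne r$. If $-1\in W$, then $x$ is real by (L1). So we may take $\bT$ and $u$ as in (L2), and write $x=gtg^{-1}$ with $g\in\bG$ and $t\in\bT$. Then
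\[
x=F(x)=F(g)\,t^u\,F(g)^{-1}
\]
is conjugate to $x^u$ in $\bG$, and hence in $H$. Consequently $u\equiv1\pmod r$. Since $r$ is odd, this implies $(u^d-1)_r=(u-1)_r\,d_r$ for all $d\ge1$, so (L2) gives
\[
|H|_r=|\bT^F|_r\,|W|_r=|N_{\bG}(\bT)^F|_r.
\]
Thus $N_{\bG}(\bT)^F/Z$ has index prime to $r$ in $S$, and its quotient $W$ is $r$-odd by Lemma~\ref{l:odd}(a). As $|W|$ is even, its Sylow $r$-subgroups must be non-trivial. Now Lemma~\ref{l:odd}(b) produces a non-real element of $W$, contrary to (L2).

Finally let $p=r$. By (L3), $\bT_0^F/Z$ has odd order. This excludes ${}^2G_2(3^f)$, and the other Suzuki and Ree groups have characteristic $2$, so $H$ has a subgroup $\SL_2(s)$ as in (L3). If $r>3$, then $s\equiv1\pmod4$, so $\FF_s$ contains a square root $i$ of $-1$. Then $\diag(i,-i)$ is a non-central $2$-element of $\SL_2(s)$ lying in $\bT_0^F$, which is impossible. Hence $r=3$, and the image in $S$ of the subgroup $\SL_2(3)\le\SL_2(s)$ is $\SL_2(3)$ or $A_4$.
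\end{proof}

Theorem~\ref{t:twocyclic} needs only the case $b=1$ of the next result, but the general case has the same proof.

\begin{prop}\label{p:soluble}
Let $n=2r^b$ with $b\ge1$, where $b=1$ if $r=3$. Then every $n$-witness is soluble.
\end{prop}

\begin{proof}
Let $G$ be an insoluble $n$-witness with soluble radical $K$. A minimal normal subgroup $N/K$ of $G/K$ is a direct power of a nonabelian simple group $S$, which has even order. Put $\ell=r$ if $r$ divides $|S|$, and $\ell=2$ otherwise. Let $P/K$ be a Sylow $\ell$-subgroup of $N/K$. It is non-trivial, so $M=N_G(P)$ is a proper subgroup of $G$.

By the Frattini argument, $|G:M|$ is the number of Sylow $\ell$-subgroups of $N/K$, and in both cases this is prime to $r$. So $r^b$ divides $|M|$, and the minimality of $G$ forces $|M|$ to be odd. Hence $\ell=r$ and $N/K$ is $r$-odd, as is its quotient $S$. By Proposition~\ref{p:simple}, we have $n=6$, and $N/K$ contains $A_4$ or $\SL_2(3)$. The preimage of this subgroup is a soluble subgroup of $G$ of order divisible by $n$, a contradiction.
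\end{proof}

Theorem~\ref{t:twocyclic} now follows from Propositions~\ref{p:infinite}, \ref{p:three} and~\ref{p:soluble}.

\section{Cauchy numbers}\label{s:cauchy}

We turn to Theorem~\ref{t:cauchy}. Note that $n$ is a Cauchy number exactly when the $n$-witnesses have bounded order. The first lemma reproves \cite[Propositions~4.2 and~4.4]{ccdhs}.

\begin{lemma}\label{l:bounded}\quad
\begin{enumerate}
\setlength\itemsep{0pt}
\item If $n$ is a Cauchy number and $m$ divides $n$, then $m$ is a Cauchy number.
\item For each $n$, the soluble $n$-witnesses have bounded order.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ be an $m$-witness, and put $k=n/\gcd(n,|G|)$. Then $G\times\Z_k$ contains an $n$-witness $L$. The projection of $L$ to $G$ has order divisible by $n/k=\gcd(n,|G|)$, which is a multiple of $m$. So the projection is $G$, and $|G|\le|L|$ is bounded.

(b) We use induction on $n$, the case $n=1$ being trivial. Let $G$ be a soluble $n$-witness with minimal normal $\ell$-subgroup $A$, as in $(*)$, and put $m=n/\gcd(n,|A|)<n$. For $A\le L\le G$, we have $n\mid|L|$ if and only if $m\mid|L:A|$. So $G/A$ is an $m$-witness and has bounded order. The elementary abelian group $A$ is generated by one conjugacy class of $G$, of size at most $|G:A|$, so $|A|\le\ell^{|G:A|}\le n^{|G:A|}$.
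\end{proof}

\begin{lemma}\label{l:exclude}
The number $18$ is not a Cauchy number, and nor is $4r$ for a Fermat prime $r$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:insoluble}, it suffices to find an insoluble witness in each case.

Let $L$ be an $18$-witness in $\PSL_2(27)$, a group of order $2^2\cdot3^3\cdot7\cdot13$. Suppose that $L$ is soluble, and take $A$ as in $(*)$. A non-trivial $3$-subgroup of $\PSL_2(27)$ fixes a unique point of the projective line, so its normaliser lies in a point stabiliser, of odd order $351$. Hence $A$ is a $2$-group, of order at most $4$. Then $|\Aut(A)|$ divides $6$, so $A$ centralises an element of order $3$ in $L$, and the normaliser of a subgroup of order $3$ has even order. This is a contradiction.

Now let $r=2^a+1$ and $s=2^{3a}$, so that $s\equiv-1\pmod r$. Let $L$ be a $4r$-witness in $\SL_2(s)$, suppose that it is soluble, and take $A$ as in $(*)$. If $A$ is an $r$-group, then $4$ divides $2(s+1)$ by Lemma~\ref{l:field}(b), which is false. If $A$ is a $2$-group, then its fixed vectors form an $L$-invariant line, contrary to Lemma~\ref{l:field}(a).
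\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cauchy}]
If $n$ is a prime power, then every $n$-witness has order $n$, by Sylow's theorem. The other numbers listed are Cauchy numbers by Proposition~\ref{p:soluble} and Lemma~\ref{l:bounded}(b).

Conversely, let $n>1$ be a Cauchy number that is not a prime power. By Lemma~\ref{l:bounded}(a) and Proposition~\ref{p:infinite}, any two prime divisors of $n$ are $2$ and a Fermat prime. So $n=2^cr^b$ with $r$ a Fermat prime and $b,c\ge1$. Lemmas~\ref{l:bounded}(a) and~\ref{l:exclude} show that $c=1$, and that $b=1$ if $r=3$.
\end{proof}

\section{Further directions}\label{s:further}

Our proof still depends on the Classification, through Proposition~\ref{p:simple}, although the proofs that numbers are not Cauchy numbers do not. As explained in \cite[Remark~3.10]{ccdhs}, results from 1977 make the Classification unnecessary for $n=6$. We have not been able to remove it for larger Fermat primes.

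\begin{question}
Is there a proof, without the Classification, that every group of order divisible by $10$ contains $\Z_{10}$, $D_{10}$ or $\Z_2^4{:}\Z_5$?
\end{question}

Since the argument never identifies the simple witnesses, it does not recover the finer statements about them in~\cite{ccdhs}. Remark~\ref{r:seven} suggests revisiting one of these.

\begin{question}
For which odd primes $r$ are there infinitely many simple $2r$-witnesses?
\end{question}

\end{document}
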